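# The Exact Complexity of Pure Exploration for Contaminated Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sample complexity of pure exploration from contaminated observations, including its leading constant, as the error probability $\delta$ tends to zero. The result covers every identification problem with finitely many actions and answers over a compact class of instances. It allows bandit, graph or partial-monitoring feedback, and adversaries who know all future rewards. The complexity is $(V+o(1))\log(1/\delta)$, where $V$ is the value of a deterministic query game.

When the data can support only one answer, we solve this game. One algorithm is then optimal on all instances, and a prescient adversary is exactly as costly as the worst i.i.d. one. This gives an explicit constant for the best-median problem of Altschuler, Brunel and Malek, for each of their three adversaries.

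When several answers are acceptable, both conclusions fail. Time-varying contamination can multiply the complexity by a factor proportional to the number of arms, and instance-optimal algorithms need not exist. For PAC selection among Bernoulli arms, it makes uniform sampling exactly minimax optimal to first order.

## 1 Introduction

A retailer wants to know which of $k$ suppliers has the best customer ratings. It can solicit ratings one at a time, but each is written by a fraudster with probability $\varepsilon$. The fraudster need not be consistent. It can praise a supplier until the retailer has spent most of its budget confirming that choice, and then turn against it. How many ratings does the retailer need? Does such a fraudster cost more than one who always lies in the same way?

Altschuler, Brunel and Malek (2019) introduced this problem as *Contaminated Best Arm Identification* (CBAI). They considered oblivious, prescient and malicious adversaries, and bounded the sample complexity up to constant and logarithmic factors for distributions that are regular near their medians. They asked for matching bounds, and whether learning under partial identifiability extends to partial monitoring and graph feedback.

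Without contamination, such questions have exact answers as $\delta\to0$ (Chernoff, 1959; Garivier and Kaufmann, 2016; Degenne and Koolen, 2019). The optimal algorithms estimate the instance, compute the best allocation for it, and track that allocation. Under contamination the instance cannot be estimated, and the distribution of the observations may change in response to the algorithm. This paper develops an exact theory for that situation.

### 1.1 Our Contributions

Our results fall into three parts:

- (i) an exact characterization of the complexity of every problem in a general model;
- (ii) a formula and an instance-optimal algorithm when the answer is unambiguous;
- (iii) separations when it is not.

**Contribution (i).** In the *evidence game*, the learner names an action and the adversary names a distribution. Each rival hypothesis is then charged a Kullback–Leibler divergence. The game involves neither randomness nor $\delta$. Theorem 2 shows that its value is the exact leading constant of the sample complexity. It also characterizes which stopping times one algorithm can guarantee simultaneously over a family of instances.

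**Contribution (ii).** If the observations cannot support two different answers, the game's value is that of the worst *fixed* contamination (Theorem 7). One algorithm attains it on every instance, and automatically stops sooner if the adversary uses only part of its power. Corollary 8 gives the exact constant for finding the best median, with no regularity assumption on the arms. Oblivious and prescient adversaries have the same constant.

**Contribution (iii).** With several acceptable answers, fixed contamination is related to time-varying contamination as certificate complexity is to decision-tree complexity. The ratio can be of order $k$, and is never larger than $k$ (Theorem 10). Even for finding an arm above a threshold, no algorithm is instance optimal (Theorem 11). For PAC selection among Bernoulli arms, uniform sampling is minimax optimal, although about half as many samples suffice against fixed contamination (Theorem 12).

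All limits are taken as $\delta\to0$ with the problem fixed. We do not claim optimal lower-order terms or computational efficiency.

### 1.2 Previous Work

The max–min formula for uncontaminated problems is due to Chernoff (1959) and, for best arm identification, to Garivier and Kaufmann (2016). Degenne and Koolen (2019) treat multiple correct answers. Degenne, Koolen and Ménard (2019) compute allocations by letting online learners play a game, and our Algorithm 1 builds on that idea and on Blackwell (1956). At moderate confidence, the uncontaminated Gaussian problem was recently settled up to constants by Aronow, Kallus and Lopatto (2026) and by Yao, Zhao and Zhou (2026).

For contaminated bandits, Mukherjee, Tajer, Chen and Das (2021) give asymptotic bounds, up to constant factors, for means of sub-Gaussian arms against an oblivious adversary. Agrawal, Mathieu, Basu and Maillard (2024) use divergences between contamination neighborhoods to bound regret, with matching bounds for Gaussian arms. Howard and Ramdas (2022) study uncontaminated quantile bandits. Appel and Kosoy (2025) give minimax regret bounds when each hypothesis specifies convex sets of distributions.

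Without a choice of actions, much is known about when an adversary gains nothing from adaptivity. This goes back to the least favorable pairs of Huber (1965). Brandão, Harrow, Lee and Peres (2020) prove it for error exponents between two convex classes. Blanc and Valiant (2025) and Vallinayagam, Pensia and Jog (2026) compare sample sizes. Our results show how far the principle extends to active learning.

Two further ideas are borrowed. Passing from a long repeated game to a deterministic one follows Vieille (1992). Controlling adaptivity by a union bound over short descriptions is a device from adaptive data analysis (Dwork et al., 2015).

### 1.3 Notation

Throughout, $L=\log(1/\delta)$, and $o(1)$ refers to $\delta\to0$. For a compact metric space $\Sigma$, let $\Delta(\Sigma)$ be its probability measures, and write $P\varphi=\int\varphi\,dP$. Let $\mathrm{BL}$ be the set of $1$-Lipschitz functions bounded by $1$. We equip $\Delta(\Sigma)$ with the metric $\beta(P,Q)=\sup_{\psi\in\mathrm{BL}}(P\psi-Q\psi)$, under which it is compact. We identify a Bernoulli law with its mean and write $\mathrm{kl}$ for the Bernoulli divergence. We set $0\cdot\infty=0$.

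### 1.4 Outline

Section 2 defines the model. Section 3 proves the general characterization. Section 4 solves the unambiguous case and applies it to medians. Section 5 treats several acceptable answers, and Section 6 concludes. The longer proofs are in the appendices.

## 2 Formal Setup

An *identification problem* consists of:

- $k$ actions and a compact metric space $\Sigma$ of signals;
- a compact metric space $\Theta$ of instances;
- for each action $a$, nonempty compact convex sets $U_a(\theta)\subseteq\Delta(\Sigma)$, such that $\theta\mapsto U_a(\theta)$ has closed graph;
- finitely many answers $i$, each with a nonempty closed set $W_i\subseteq\Theta$ of instances at which it is wrong.

The set $U_a(\theta)$ contains the laws that action $a$ can produce when the instance is $\theta$. Put $U(\theta)=\prod_aU_a(\theta)$. In round $t$ the algorithm chooses an action $A_t$ and sees a signal $X_t$. At a stopping time $\tau$, possibly infinite, it outputs an answer.

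If $\theta_a$ denotes the clean law of the signal of action $a$, the two main examples are
$$U_a(\theta)=\{(1-\varepsilon)\theta_a+\varepsilon G:G\in\Delta(\Sigma)\}\tag{H}$$
and
$$U_a(\theta)=\{Q:\mathrm{TV}(Q,\theta_a)\le\varepsilon\}.\tag{TV}$$
For bandits, $\theta_a$ is a reward distribution. For partial monitoring, $\theta$ is a distribution over outcomes and $\theta_a$ is the feedback law it induces. For graph feedback, the signal is the vector of rewards of the neighbors of $a$.

### 2.1 Power of the Adversary

A *range* is a product $K=\prod_aK_a$ of nonempty compact convex sets, contained in some $U(\theta)$. Write $\Lambda_{K,a}(\varphi)=\log\max_{Q\in K_a}Qe^{\varphi}$. We consider three classes of adversaries with range $K$.

- **Static.** It fixes $P\in K$, and action $a$ yields independent draws from $P_a$.
- **Adaptive.** Having seen the past and the current action $a$, it draws the signal from a law of its choice in $K_a$.
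- **Admissible.** It generates signals in any way such that, for every algorithm, every deterministic finite interval of rounds, and all deterministic actions $a_t$ and continuous functions $\varphi_t$,
$$\mathbb E\Big[\mathbf 1\{A_t=a_t\ \text{for all }t\}\exp\sum_t\big(\varphi_t(X_t)-\Lambda_{K,a_t}(\varphi_t)\big)\Big]\le1.\tag{1}$$

Adaptive adversaries are admissible, by the supermartingale property. So are adversaries who see the future.

**Lemma 1.** *Let $(\Gamma_{1,t},\dots,\Gamma_{k,t})$ be nonempty random closed subsets of $\Sigma$, independent across rounds $t$. Suppose every measurable selection of $\Gamma_{a,t}$ has its law in $K_a$. Then any rule with $X_t\in\Gamma_{A_t,t}$ is admissible, whatever else it depends on.*

*Proof.* On the event in (1), $\varphi_t(X_t)\le\max_{\Gamma_{a_t,t}}\varphi_t$. These maxima are independent. Each is the value of $\varphi_t$ at a measurable selection, so its exponential has mean at most $e^{\Lambda_{K,a_t}(\varphi_t)}$. ∎

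In CBAI, each arm has in each round a clean reward $Y\sim\theta_a$ and a contamination indicator $D\sim\mathrm{Ber}(\varepsilon)$. We take different rounds to be independent. Let $\Gamma=\{Y\}$ if $D=0$, and $\Gamma=\Sigma$ otherwise.

The oblivious and prescient adversaries of Altschuler, Brunel and Malek have $Y$ and $D$ independent, so they are admissible for (H). Their malicious adversary may couple $Y$ and $D$, and is admissible for (TV). Conversely, every static adversary for (H) is oblivious. Every static adversary for (TV) is malicious, by maximal coupling. Lemma 1 also covers graph feedback in which each revealed reward is contaminated separately.

An algorithm is *$\delta$-correct* if, for every $\theta$ and every admissible adversary with range $U(\theta)$, it outputs an answer that is wrong at $\theta$ with probability at most $\delta$. Our lower bounds need this guarantee only against adaptive adversaries, and in Section 4 only against static ones.

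### 2.2 The Challenge of a Moving Target

The evidence that a law $P$, observed on action $a$, provides against an instance $\lambda$ is
$$d_a(P,\lambda)=\min_{Q\in U_a(\lambda)}\mathrm{KL}(P\|Q).$$
For a vector of laws $P=(P_a)$, define
$$D_i(P)=\sup_{w}\min_{\lambda\in W_i}\sum_aw_a\,d_a(P_a,\lambda),\qquad T^*(P)=\frac1{\max_iD_i(P)},$$
where $w$ ranges over probability vectors on the actions. This is the natural analog of Chernoff's constant for a static adversary.

Both the best allocation $w$ and the best answer $i$ depend on $P$. A time-varying adversary can change $P$ after the algorithm has invested in them. We will see that changing the best allocation costs the learner nothing, while changing the best answer can cost a great deal.

## 3 Pure Exploration Under Partial Identifiability

### 3.1 The Evidence Game

Fix a step size $h>0$. In each step the learner queries an action and the adversary replies with a law on $\Sigma$. A *position* $\pi=((a_1,P_1),\dots,(a_m,P_m))$ has *time* $mh$ and *evidence*
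$$z_\pi(\lambda)=h\sum_{r=1}^m d_{a_r}(P_r,\lambda).$$
It is *won* if $\min_{\lambda\in W_i}z_\pi(\lambda)>1$ for some answer $i$. Extensions of won positions are won. The position *lies in* a range $K$ if $P_r\in K_{a_r}$ for all $r$.

Let $V_h(K)$ be the least time by which the learner can force a won position when all replies must lie in $K$. Set
$$V(K)=\liminf_{h\to0}V_h(K).$$

To describe algorithms that serve many instances at once, let $\mathcal K$ be a family of ranges that is compact in the Hausdorff metric, for example a finite family. Let $t:\mathcal K\to[0,\infty)$ be a continuous function, which we call a *deadline*.

- The deadline is *attainable* if there are $\delta$-correct algorithms such that, for every $\eta>0$, $\mathbb P(\tau>(t(K)+\eta)L)\to0$, uniformly over $K\in\mathcal K$ and admissible adversaries with range $K$.
- The deadline is *winnable* if, for every $\eta>0$, there are arbitrarily small $h$ for which the learner has a strategy that never reaches a bad position. A position is *bad* if it is not won, although it lies in some $K\in\mathcal K$ and has time at least $t(K)+\eta$.

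**Theorem 2.** *Consider any identification problem.*

*(a) For every range $K$,*
$$\lim_{\delta\to0}\ \inf_{\delta\text{-correct algorithms}}\ \sup_{\text{adversaries with range }K}\ \frac{\mathbb E\tau}{\log(1/\delta)}=V(K).$$
*The limit is the same for adaptive and for admissible adversaries.*

*(b) A deadline is attainable if and only if it is winnable.*

### 3.2 Algorithms

We first replace $d_a$ by a quantity involving finitely many tests. Fix Lipschitz functions $\varphi_1=0,\varphi_2,\dots$ that are dense in $C(\Sigma)$. Let $\Phi_N$ consist of those $\varphi_j$ with $j\le N$ that belong to $N\cdot\mathrm{BL}$. Define
$$d_a^N(P,\lambda)=\max_{\varphi\in\Phi_N}\big(P\varphi-\Lambda_{U(\lambda),a}(\varphi)\big).$$

**Lemma 3.** *The function $d_a^N$ takes values in $[0,2N]$. It is convex and $N$-Lipschitz in $P$, and lower semicontinuous in $\lambda$. It increases to $d_a$ as $N\to\infty$.*

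*Proof.* The closed graph makes $\Lambda_{U(\lambda),a}(\varphi)$ upper semicontinuous in $\lambda$. The other properties of $d_a^N$ are immediate from its definition.

For the limit, use $\mathrm{KL}(P\|Q)=\sup_{\varphi\in C(\Sigma)}(P\varphi-Qe^\varphi+1)$. The expression is concave in $\varphi$ and affine in $Q$, so Sion's minimax theorem lets us exchange the minimum over $Q$ with the supremum. Optimizing over constants added to $\varphi$ gives $d_a=\sup_\varphi(P\varphi-\Lambda_{U(\lambda),a}(\varphi))$. Density finishes the proof. ∎

We will repeatedly use a standard consequence of compactness:

> (M) If lower semicontinuous functions on a compact space increase to a limit, their minima converge to the minimum of the limit.

Define $z^N$ and *$N$-won* positions by using $d^N$ in place of $d$. A *plan* $\mathcal P$ consists of parameters $h,M,N,\rho$ and a measurable strategy for $M$ steps. Let $t_{\mathcal P}(K)$ be the least time by which this strategy is sure to be $N$-won when every reply $P_r$ is within distance $\rho$ of $K_{a_r}$. It is infinite if $M$ steps do not suffice.

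To implement a plan, we turn each query into about $hL$ pulls and treat their empirical distribution as the reply. The number of queries does not grow with $L$. We can therefore afford a union bound over every way the adversary might steer the algorithm, which is why knowledge of the future does not help it.

**Lemma 4.** *Every sequence of plans $\mathcal P_n$ determines a family of $\delta$-correct algorithms with the following property. Let $t$ be a bounded function on a set $\mathcal K$ of ranges, with*
$$\limsup_n\sup_{K\in\mathcal K}\big(t_{\mathcal P_n}(K)-t(K)\big)\le0.$$
*Then $\mathbb E\tau\le(t(K)+o(1))L$, and $\tau\le(t(K)+o(1))L$ with probability $1-o(1)$. Both bounds are uniform over $K\in\mathcal K$ and admissible adversaries with range $K$.*

**Lemma 5.** *If $t$ is a winnable deadline on $\mathcal K$, there are plans satisfying the hypothesis of Lemma 4.*

Both lemmas are proved in Appendix A.

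### 3.3 Lower Bounds

An adversary's strategy in the game can be carried out even against an algorithm that interleaves its pulls arbitrarily.

Consider a finite tree of positions, rooted at the empty position, in which each non-leaf has exactly one child for each action. Fix $\gamma\in(0,1)$ and let $b=\lfloor(1-\gamma)hL\rfloor$. The *batch adversary* groups the pulls of each action into consecutive batches of size $b$. When a pull of $a$ opens a new batch, it moves to the child $(a,P)$ of its current position. It then draws all signals of that batch independently from $P$.

**Lemma 6.** *Suppose no position in the tree is won. For any algorithms that are $\delta$-correct against adaptive adversaries, the batch adversary reaches a leaf with probability $1-o(1)$. If that leaf has $m$ steps, then $\tau\ge(m-k)b$. If the replies depend only on the action, correctness against static adversaries suffices.*

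*Proof.* Fix a non-leaf $\pi$ and an answer $i$. Let $E$ be the event that the algorithm outputs $i$ while the current position is $\pi$. Since there are finitely many such events, the first claim follows once we show $\mathbb P(E)\to0$.

Choose $\lambda\in W_i$ with $z_\pi(\lambda)\le1$, and $Q_r\in U_{a_r}(\lambda)$ attaining $d_{a_r}(P_r,\lambda)$. Consider the adversary that uses $Q_r$ in place of $P_r$ along $\pi$, and arbitrary laws from $U(\lambda)$ elsewhere. It is adaptive, and it can be taken static if the replies depend only on the action. Under it, $E$ has probability at most $\delta$.

On $E$, the log-likelihood ratio between the two transcripts is $\sum_rS_r(n_r)$. Here $n_r\le b$, and $S_r(n)$ is the sum of $\log(dP_r/dQ_r)$ over the first $n$ signals of batch $r$. We may draw each batch in advance. The summands are i.i.d. with finite nonnegative mean, so the strong law gives
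$$\max_{n\le b}S_r(n)\le b\,\mathrm{KL}(P_r\|Q_r)+o(b)$$
with probability $1-o(1)$. The log-likelihood ratio is then at most $b/h+o(b)\le(1-\gamma/2)L$. Hence
$$\mathbb P(E)\le o(1)+e^{(1-\gamma/2)L}\delta\to0.$$

Finally, at most $k$ batches are incomplete at any moment, which gives the bound on $\tau$. ∎

*Proof of Theorem 2.* Lemmas 4 and 5 show that winnable deadlines are attainable. If $V(K)<\infty$, the deadline $V(K)$ on the family $\{K\}$ is winnable, so the same lemmas give the upper bound in (a).

For the lower bound, let $v<V(K)$. For all small $h$, backward induction gives the adversary a strategy in $K$ that avoids won positions for $\lfloor v/h\rfloor$ steps. Lemma 6 gives $\tau\ge(\lfloor v/h\rfloor-k)b$ with probability $1-o(1)$. Now let $h,\gamma\to0$ and $v\uparrow V(K)$.

It remains to treat a deadline $t$ that is not winnable. For some $\eta>0$ and all small $h$, the adversary can force a bad position within $\lceil(\max t+\eta)/h\rceil$ steps. Cut its strategy tree at the first bad position on each branch. No position in the resulting tree is won. By Lemma 6, for each small $\delta$ some leaf $\pi$ is reached with probability at least a constant $c>0$.

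Let $K$ witness that $\pi$ is bad. An adaptive adversary with range $K$ can imitate the batch adversary for as long as play follows $\pi$. With probability at least $c$ it forces
$$\tau\ge(t(K)+\eta-kh)(1-\gamma)L-O(1).$$
For small $h$ and $\gamma$ this exceeds $(t(K)+\eta/2)L$. So $t$ is not attainable. ∎

## 4 Finding the Best Median

### 4.1 An Instance-Optimal Algorithm

Call a range $K$ *unambiguous* if no $P\in K$ has $D_i(P)>0$ for two different answers. If $\theta$ has at most one correct answer, then every range inside $U(\theta)$ is unambiguous, since $d_a(P_a,\theta)=0$ there.

**Theorem 7.** *Every identification problem has a single family of $\delta$-correct algorithms with the following property. For every range $K$ that is unambiguous or a singleton,*
$$\limsup_{\delta\to0}\ \sup_{\text{admissible adversaries with range }K}\frac{\mathbb E\tau}{\log(1/\delta)}\le\sup_{P\in K}T^*(P).$$
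*Conversely, consider any algorithms that are $\delta$-correct against static adversaries. For every $v<T^*(P)$, they have $\tau\ge vL$ with probability $1-o(1)$ against the static adversary $P$.*

The algorithm does not know $K$. In particular, if $\varepsilon$ is only an upper bound on the contamination level, the algorithm is also optimal for every smaller level, among algorithms that are correct at level $\varepsilon$.

We describe the $N$th plan. Define $D_i^N$ from $d^N$ as $D_i$ is defined from $d$. For each answer choose a finite set $E_i\subseteq W_i$ such that every $\lambda\in W_i$ has some $\lambda'\in E_i$ with
$$|d^N_a(P,\lambda)-d^N_a(P,\lambda')|\le1/N\quad\text{for all }a,P.$$
This is possible because $d^N$ depends on $\lambda$ through finitely many bounded numbers. Let $J=\max_i|E_i|$, and set
$$B=kN,\quad \nu=\frac1{N^3B},\quad \rho=\frac1{N^2},\quad h=\frac1{N(N^3B\log J+B+k)},\quad M=\lceil N/h\rceil.$$

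> **Algorithm 1.** Throughout, $\hat P_a$ denotes the most recent reply to action $a$.
>
> 1. Query each action once. Choose $\hat\imath$ maximizing $D_i^N(\hat P)$. Set $S(\lambda)=0$ for $\lambda\in E_{\hat\imath}$.
> 2. Repeat the following epoch.
>    - Fix the probability vector $p(\lambda)\propto e^{-\nu S(\lambda)}$ on $E_{\hat\imath}$.
>    - For $B$ steps, query an action $a$ maximizing the *index* $\sum_\lambda p(\lambda)d_a^N(\hat P_a,\lambda)$. Update $\hat P_a$, and add $d_a^N(\hat P_a,\lambda)$ to each $S(\lambda)$.

The algorithm never estimates an optimal allocation. It queries whichever action most recently gave the best evidence against the hypotheses that are still plausible. A disappointing reply lowers that action's index, so the adversary can waste only $k$ steps per epoch.

*Proof of Theorem 7.* For the lower bound, let the adversary always reply $P_a$. A position of time $v$ then has $\min_{W_i}z\le vD_i(P)$, so it is not won if $v<T^*(P)$. Apply Lemma 6 with $h,\gamma\to0$.

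For the upper bound, assume $G:=\inf_{P\in K}\max_iD_i(P)>0$, since otherwise there is nothing to prove. Suppose all replies are within $\rho$ of $K$. Because $K$ is a product, $\hat P$ is always coordinatewise within $\rho$ of a point of $K$.

*The answer.* The functions $D_i^N$ are $N$-Lipschitz. By (M) they increase to $D_i$, which is therefore lower semicontinuous.

If $K$ is unambiguous, the sets $\{D_i>0\}$ form a disjoint open cover of the connected set $K$. So one answer $i^*$ has $D_{i^*}\ge G$ on $K$, and every other $D_i$ vanishes there. By (M), $\min_KD^N_{i^*}\to G$. All other answers have $D_i^N(\hat P)\le1/N$. Hence $\hat\imath=i^*$ for large $N$.

If $K=\{P\}$, then $D^N_{\hat\imath}(P)\ge\max_iD_i^N(P)-2/N$.

In both cases there are numbers $G_N\to G$, depending only on $K$, such that for large $N$ we have $D^N_{\hat\imath}(\hat P)\ge G_N>0$ at all times.

*One epoch.* For every $w$, the largest index is at least the $w$-average of the indices. That average is at least $\min_{\lambda\in W_{\hat\imath}}\sum_aw_ad_a^N(\hat P_a,\lambda)$. Thus the largest index is always at least $G_N$.

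Call the $p$-average of the increment of $S$ the *gain* of a step. The gain equals the new index of the queried action. If this action is queried again in the same epoch, that same index is the largest one at that moment. So all but at most $k$ steps have gain at least $G_N$. Gains are nonnegative, so the epoch's total gain is at least $(1-1/N)BG_N$.

*Many epochs.* Each epoch increases $S(\lambda)$ by at most $2NB$. Apply the exponential-weights bound (Cesa-Bianchi and Lugosi, 2006, Theorem 2.2). After $R$ epochs, $\min_{E_{\hat\imath}}S$ is at least the total gain minus
$$\frac{\log J}{\nu}+\frac{\nu R(2NB)^2}{8}=N^3B\log J+\frac{RB}{2N}.$$
Passing from $E_{\hat\imath}$ to $W_{\hat\imath}$ loses at most $RB/N$ more. With $c_N=(1-1/N)G_N-3/(2N)$, we obtain
$$\min_{W_{\hat\imath}}z^N\ge hRB\,c_N-1/N.$$
For large $N$, the plan therefore wins by time $(1+1/N)/c_N+1/N$, which tends to $1/G$. Apply Lemma 4 with $\mathcal K=\{K\}$. ∎

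### 4.2 The Constant for Medians

Let $\Sigma=[-\infty,\infty]$, $\Theta=\Delta(\Sigma)^k$ and $\varepsilon<1/2$. Fix a tolerance $s\ge0$. Declare arm $i$ wrong at $\theta$ if, for some $j\ne i$ and some $x\in\Sigma$,
$$\theta_i(X\le x)\ge\tfrac12+s\quad\text{and}\quad\theta_j(X\ge x)\ge\tfrac12+s.\tag{2}$$
This is a closed condition. The following table gives the tolerances we allow and two quantities used below.

| Adversary | Tolerance | $q$ | $\psi(y)$ |
|---|---|---|---|
| oblivious or prescient | $0\le s\le\frac{\varepsilon}{2(1-\varepsilon)}$ | $(1-\varepsilon)(\frac12+s)$ | $(1-\varepsilon)y+\varepsilon$ |
| malicious | $0\le s\le\varepsilon$ | $\frac12+s-\varepsilon$ | $\min(1,y+\varepsilon)$ |

The choice $s=0$ asks for the best true median. The largest choice is the effective-gap criterion of Altschuler, Brunel and Malek, with each arm's bias measured by its own quantiles. Put $\ell(y)=\mathrm{kl}(y,q)\mathbf 1\{y<q\}$.

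**Corollary 8.** *For arbitrary distributions $F_1,\dots,F_k$ on $\mathbb R$, the optimal worst-case value of $\mathbb E\tau/\log(1/\delta)$ converges to $T(F)$, where*
$$\frac1{T(F)}=\max_i\max_w\min_{j\ne i}\inf_{x\in\mathbb R}\Big\{w_i\,\ell\big(\psi(F_i(X\le x))\big)+w_j\,\ell\big(\psi(F_j(X\ge x))\big)\Big\}.$$
*For each row of the table, one algorithm attains this limit for all $F$.*

*Proof.* Let $E$ be a nonempty closed set. As a clean law ranges over those giving $E$ mass at least $\frac12+s$, its neighborhoods cover exactly $\{Q:Q(E)\ge q\}$. One inclusion is immediate. For the other, take such a $Q$. Under (H), keep mass $1-\varepsilon$ of $Q$, taking as much as possible from $E$, and normalize. Under (TV), move up to $\varepsilon$ of its mass into $E$.

The least divergence from a law $P$ to this set is $\ell(P(E))$, by data processing and by reweighting $P$ on $E$ and its complement. Therefore
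$$D_i(P)=\max_w\min_{j\neq i}\inf_x\big\{w_i\ell(P_i(X\le x))+w_j\ell(P_j(X\ge x))\big\}.$$

Suppose $D_i(P)$ and $D_j(P)$ are both positive for some $i\neq j$, and let $x$ be a median of $P_i$. Since $q\le\frac12$, both $P_j(X\ge x)$ and $P_j(X\le x)$ must be below $\frac12$, which is impossible. Hence every range is unambiguous. By Theorem 7 and the connectedness argument in its proof, the optimal constant is the reciprocal of $\max_i\min_{P\in U(F)}D_i(P)$.

Every $P\in U(F)$ satisfies
$$P_i(X\le x)\le\psi(F_i(X\le x)),\qquad P_j(X\ge x)\le\psi(F_j(X\ge x)).$$
Equality holds for all $x$ at once if mass $\varepsilon$ is sent to $-\infty$ on arm $i$ and to $+\infty$ on the other arms. Under (TV), this mass is taken from the opposite tail. Since $\ell$ is nonincreasing, the formula follows. The points $x=\pm\infty$ are limits of real ones and can be omitted. ∎

**Remark 9.** The lower bound does not depend on counting ties as errors or on allowing infinite rewards. Suppose the $F_a$ are continuous, $\varepsilon>0$ and $T(F)<\infty$. Then it also holds for algorithms that are required to be correct only on real-valued instances with strict inequalities in (2). Appendix B gives the details.

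## 5 Problems with Several Acceptable Answers

All examples in this section have Bernoulli arms and contamination (H). An arm with mean $\mu$ can thus produce exactly the means in the interval $[(1-\varepsilon)\mu,(1-\varepsilon)\mu+\varepsilon]$. We specify arms by their intervals.

### 5.1 The Price of Time Variation

Let $\mathcal C$ be a collection of nonempty partial assignments to $k$ Boolean variables, such that every full assignment extends at least one of them. Let $C$ be the largest size of a member. Let $\mathrm{DT}$ be the least depth of a decision tree that always reads a member of $\mathcal C$ in its input.

For $0<\varepsilon\le\frac13$, let each arm be *low*, *middle* or *high*, with respective intervals
$$\big[\tfrac{1-3\varepsilon}2,\tfrac{1-\varepsilon}2\big],\qquad\big[\tfrac{1-\varepsilon}2,\tfrac{1+\varepsilon}2\big],\qquad\big[\tfrac{1+\varepsilon}2,\tfrac{1+3\varepsilon}2\big].$$
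The answers are the members of $\mathcal C$. An answer is wrong if it assigns $1$ to a low arm or $0$ to a high arm.

**Theorem 10.** *(a) In every identification problem and for every range,*
$$\sup_{P\in K}T^*(P)\le V(K)\le k\sup_{P\in K}T^*(P).$$

*(b) In the problem above, let $K$ be the full range of the all-middle instance, and let $\kappa=\mathrm{kl}(\frac12,\frac{1+\varepsilon}2)$. Then*
$$V(K)=\mathrm{DT}/\kappa,\qquad \sup_{P\in K}T^*(P)\le C/\kappa.$$

*Proof.* (a) Constant replies give the first inequality. For the second, query every action $n$ times, and let $\bar P\in K$ be the vector of average replies. By convexity, $z(\lambda)\ge nh\sum_ad_a(\bar P_a,\lambda)$. Hence $\min_{W_i}z\ge nhD_i(\bar P)$ for every $i$.

(b) Say that the value $1$ is *certified* for an arm when the evidence against its being low exceeds $1$. Define certification of $0$ symmetrically. A position in $K$ is won exactly when all values in some member of $\mathcal C$ are certified.

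A reply $P$ adds $h\,\mathrm{kl}(P,\frac{1-\varepsilon}2)$ and $h\,\mathrm{kl}(P,\frac{1+\varepsilon}2)$ to the two evidences. By convexity and symmetry, their sum is at least $2h\kappa$. So $n=\lfloor1/(h\kappa)\rfloor+1$ queries certify some value. Following an optimal decision tree gives $V_h\le nh\,\mathrm{DT}$.

Conversely, the adversary replies $\frac12$ to the first $n-1$ queries of each arm, which certifies nothing. At the $n$th query it chooses the arm's value as an optimal decision-tree adversary would. From then on it replies $\frac{1+\varepsilon}2$ for value $1$, or $\frac{1-\varepsilon}2$ for value $0$. The opposite value is never certified. The learner must therefore query at least $\mathrm{DT}$ arms $n$ times each. Letting $h\to0$ gives $V(K)=\mathrm{DT}/\kappa$.

Finally, round a static $P$ to a Boolean assignment, and choose a member of $\mathcal C$ that it extends. The uniform allocation on that member gives $D_i(P)\ge\kappa/C$. ∎

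The factor $k$ in (a) has the right order. Chvátal and Szemerédi (1988) show that there are unsatisfiable 3-CNF formulas on $k$ variables whose resolution refutations all have size $2^{\Omega(k)}$. Let $\mathcal C$ consist of the assignments that falsify a clause. A decision tree of depth $d$ yields a refutation of size less than $2^{d+1}$ (see Lovász, Naor, Newman and Wigderson, 1995). Thus $C=3$ while $\mathrm{DT}=\Omega(k)$.

### 5.2 Instance Optimality Can Fail

Consider finding any arm whose mean exceeds $\frac12$, so that $W_i=\{\theta\in[0,1]^k:\theta_i\le\frac12\}$. Let $0<\varepsilon\le\frac15$, $y=\frac{1+\varepsilon}2$ and $\kappa=\mathrm{kl}(y+\varepsilon,y)$. In the instance $\theta^{(i)}$, arm $i$ has interval $[y+\varepsilon,y+2\varepsilon]$, and every other arm has interval $[y,y+\varepsilon]$. Put $K^{(i)}=U(\theta^{(i)})$.

**Theorem 11.** *For each $i$, $V(K^{(i)})\le1/\kappa$. One algorithm achieves the bound $1/\kappa$ on all these instances against static adversaries. However, every attainable deadline on $\{K^{(1)},\dots,K^{(k)}\}$ satisfies $\max_it(K^{(i)})\ge k/\kappa$.*

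*Proof.* Querying only arm $i$ shows that $V(K^{(i)})\le1/\kappa$ and that $T^*\le1/\kappa$ on $K^{(i)}$. Theorem 7 then gives the static claim.

Let $n=\lfloor1/(h\kappa)\rfloor$. The adversary replies $y+\varepsilon$ to the first $n$ queries of each arm, and $y$ afterwards. For any answer $a$, consider the instance in which arm $a$ has mean $\frac12$ and all others have interval $[y,y+\varepsilon]$. Its evidence never exceeds $nh\kappa\le1$, so no position is won.

After $kn$ steps, some arm $i$ has been queried at most $n$ times, so the position lies in $K^{(i)}$. Apply Theorem 2(b). ∎

### 5.3 Uniform Sampling Is Optimal for PAC Selection

We now take the $(\alpha,\delta)$-PAC criterion of Altschuler, Brunel and Malek for Bernoulli means. Arm $i$ is wrong if $\theta_j-\theta_i\ge\alpha+\frac\varepsilon{1-\varepsilon}$ for some $j$. Equivalently, the interval of arm $j$ lies above that of arm $i$, separated by at least $\alpha'=(1-\varepsilon)\alpha$.

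They observed that the usual elimination arguments break down here, because effective gaps are not additive. The next theorem shows that against a time-varying adversary, no form of adaptive sampling improves the worst-case leading constant.

**Theorem 12.** *Let $k\ge2$ and $0<\alpha'\le\varepsilon\le\frac13$. Against adaptive or admissible adversaries, the minimax value of $\mathbb E\tau/\log(1/\delta)$ converges to*
$$\frac{k}{-\log(1-\alpha'^2)},$$
*and uniform sampling attains it. Against static adversaries, the algorithm of Theorem 7 has constant at most $(1+\sqrt{k-1})^2/(2\alpha'^2)$ on every instance.*

For large $k$ and small $\alpha$, these constants are about $k/\alpha'^2$ and $k/(2\alpha'^2)$. The proof is in Appendix C.

## 6 Conclusion

The first-order complexity of pure exploration under contamination is the value of the evidence game. For unambiguous problems, including CBAI against all three of its original adversaries, it is given by Chernoff's formula at the worst fixed contamination. With several acceptable answers, the adversary can make the learner pay for answers it later abandons, and the game is rich enough to encode decision-tree complexity.

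Several questions remain.

- Can Theorem 7 be attained efficiently, with good lower-order terms?
- With several acceptable answers, what is the complexity against an adversary who varies over time but cannot see the learner's actions?
- Is there a similar game for the optimal constant in logarithmic regret?

## Appendix A: Proofs for the Algorithms

*Proof of Lemma 4.* We first define a *trial* of a plan at level $u>0$. Let
$$H=\sum_{m=1}^M(kN)^m,\qquad b=\lceil h(u+\log H)\rceil.$$
Follow the plan, replacing each query by $b$ pulls and using their empirical distribution as the reply. If the position becomes $N$-won for an answer, stop and output it. Otherwise the trial ends after exactly $Mb$ rounds. We assume that the trial starts at a deterministic round.

*Errors.* Suppose the instance is $\theta$ and the trial outputs a wrong answer after $m$ steps. Then $z^N(\theta)>1$. So for some actions $a_1,\dots,a_m$, which the trial followed, and some tests $\phi_1,\dots,\phi_m\in\Phi_N$,
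$$\sum_{r=1}^m\ \sum_{t\text{ in step }r}\big(\phi_r(X_t)-\Lambda_{U(\theta),a_r}(\phi_r)\big)>b/h\ge u+\log H.$$
By (1) and Markov's inequality, each fixed choice has probability at most $e^{-u}/H$. There are at most $H$ choices, so the trial errs with probability at most $e^{-u}$.

*Deviations.* Let the adversary have range $K$. Say that the trial *deviates* if some reply $\hat P$ to an action $a$ is farther than $\rho$ from $K_a$. By Sion's theorem,
$$\beta(\hat P,K_a)=\sup_{\psi\in\mathrm{BL}}\Big(\hat P\psi-\max_{Q\in K_a}Q\psi\Big).$$
By the Arzelà–Ascoli theorem, $\mathrm{BL}$ has a finite $\rho/4$-net in the supremum norm, say of size $C_\rho$. A deviation makes the expression in parentheses exceed $\rho/2$ at some point of the net. Hoeffding's lemma gives
$$\Lambda_{K,a}(s\psi)\le s\max_{Q\in K_a}Q\psi+s^2/2.$$
Apply (1) with $s=\rho/2$, and take a union bound over steps, actions and the net. The trial deviates with probability at most $MkC_\rho e^{-b\rho^2/8}$, uniformly in $K$.

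*Combining trials.* Choose $u_1<u_2<\cdots$, tending to infinity, such that for plan $n$ and all $u\ge u_n$,
$$b\le(1+1/n)hu,\qquad Mb\le u^2,\qquad MkC_\rho e^{-b\rho^2/8}\le u^{-4}.$$
The algorithm runs trials $r=1,2,\dots$ at levels $v_r=\max(u_1,L)+r$ until one produces an answer. Trial $r$ uses the last plan $n$ with $u_n\le v_r$. The starting rounds are deterministic, and the total error probability is at most $\sum_re^{-v_r}\le\delta$.

For small $\delta$, every plan in use has finite $t_{\mathcal P}$ on $\mathcal K$. So a trial can end without an answer only if it deviates. If the first trial uses plan $n$ and does not deviate, it stops within $(1+1/n)\,t_{\mathcal P_n}(K)\,v_1$ rounds. Since $n\to\infty$ as $\delta\to0$, this proves the bound in probability. Moreover,
$$\mathbb E\tau\le(1+1/n)\,t_{\mathcal P_n}(K)\,v_1+\sum_{r\ge1}v_r^{-4}\big(v_r^2+v_{r+1}^2\big),$$
and the last sum is $o(1)$. ∎

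*Proof of Lemma 5.* Fix $\eta>0$. Choose $h\le\eta$ for which the learner can avoid bad positions, and put $M=\lceil(\max t+\eta)/h\rceil$.

Call a position *$N$-bad* if it is not $N$-won and there is a range $K\in\mathcal K$ such that its time is at least $t(K)+\eta$ and all its replies are within $1/N$ of $K$.

For each length, the $N$-bad positions form a closed set. Indeed, $\min_{W_i}z^N$ is continuous in the replies, $\mathcal K$ is compact, and $t$ is continuous. These sets decrease with $N$. By (M) and the compactness of $\mathcal K$, their intersection is the set of bad positions.

Let $B_m^N$ be the set of positions of length $m$ from which the adversary can force an $N$-bad position by step $M$. Thus $B_M^N$ consists of the $N$-bad positions of length $M$, and for $m<M$,
$$B_m^N=\{N\text{-bad positions of length }m\}\cup\{\pi:\ \forall a\ \exists P,\ (\pi,(a,P))\in B^N_{m+1}\}.$$
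Define $B_m$ in the same way from the bad positions.

Backward induction shows that the sets $B_m^N$ are closed and decrease to $B_m$. Here the quantifier over $a$ is finite, and the quantifier over $P$ commutes with decreasing intersections of closed sets because $\Delta(\Sigma)$ is compact.

The empty position is not in $B_0$, so it is not in $B_0^N$ for some $N$. Let the learner always query the first action for which no reply leads into $B^N_{m+1}$. This is a Borel strategy, and it avoids $N$-bad positions. With $\rho=1/N$, it defines a plan satisfying $t_{\mathcal P}(K)\le t(K)+2\eta$ for all $K\in\mathcal K$. Now let $\eta\to0$. ∎

## Appendix B: Details for Remark 9

The static lower bound uses only the existence of a wrong instance with evidence at most $1$. It therefore holds for sets $W_i$ that are not closed, with an infimum in the definition of $D_i$.

Let $i$ attain the maximum in Corollary 8. In the worst-case $P$ from its proof, replace the masses at $-\infty$ and $+\infty$ by uniform laws on $[-R-1,-R]$ and $[R,R+1]$. This leaves the terms of the formula unchanged for $|x|\le R$. For large $R$, the infimum can be restricted to these $x$: at each endpoint one term already vanishes, and the other is monotone.

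For such an $x$, reweight $P_i$ below $x$ and $P_j$ above $x$, if necessary, so that each of these two masses exceeds $q$. The divergences can be made arbitrarily close to the corresponding values of $\ell$. The construction in the proof of Corollary 8 then gives real-valued clean laws satisfying (2) strictly. So $D_i(P)\le1/T(F)$ also for the smaller class of wrong instances.

Finally, let $j\ne i$. Since $T(F)<\infty$, the open half-lines
$$\{x:\psi(F_i(X\le x))<q\},\qquad\{x:\psi(F_j(X\ge x))<q\}$$
are nonempty and cover $\mathbb R$. Hence they meet. In both rows of the table, $\psi(y)<q$ implies $y<\frac12-s$. So answer $j$ is strictly wrong at $F$ itself, and $D_j(P)=0$. ∎

## Appendix C: Proof for PAC Selection

*Proof of Theorem 12.* Let $\kappa=\mathrm{kl}(\frac12,\frac{1+\alpha'}2)=-\frac12\log(1-\alpha'^2)$.

*Upper bound.* Pull every arm $n_0=\lceil\log(k/\delta)/(2\kappa)\rceil$ times, and output an arm with the largest empirical mean.

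Suppose $i$ is wrong because of $j$. Let $y$ be the upper end of the interval of $i$, and $y'\ge y+\alpha'$ the lower end of the interval of $j$. Apply (1) with $\varphi(x)=sx$ on arm $i$, $\varphi(x)=-sx$ on arm $j$, and $\varphi=0$ elsewhere. The probability that $i$ does at least as well as $j$ is at most the $n_0$th power of
$$\inf_{s\ge0}(1-y+ye^s)(1-y'+y'e^{-s})=\Big(\sqrt{yy'}+\sqrt{(1-y)(1-y')}\Big)^2\le1-\alpha'^2.$$
This probability is at most $\delta/k$, so the algorithm is $\delta$-correct.

*Lower bound.* Let all clean means be $\frac12$, and put $n=\lfloor1/(2\kappa h)\rfloor$. The adversary replies $\frac12$, with one exception. Each of the first $k-2$ arms to reach $n$ queries is *dropped*, and all its later queries receive the reply $\frac{1-\alpha'}2$. These replies are allowed because $\alpha'\le\varepsilon$.

For $i\ne j$, consider the instance in which the interval of $i$ has upper end $\frac{1-\alpha'}2$, that of $j$ has lower end $\frac{1+\alpha'}2$, and all other means are $\frac12$. It exists because $\alpha'\le\varepsilon\le\frac13$, and $i$ is wrong there. If $j$ is not dropped, the evidence against this instance is $h\kappa(n_i+n_j)$, where $n_a$ counts the replies equal to $\frac12$ on arm $a$.

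Winning with answer $i$ therefore requires $n_i+n_j>2n$ for every undropped $j\ne i$. There are two cases.

- If $i$ is dropped, then $n_i=n$. So every undropped arm has more than $n$ queries, and every dropped arm has at least $n$.
- If $i$ is not dropped, choose another undropped arm $j$. One of the two has more than $n$ queries, so $k-2$ arms must have been dropped. Those arms have at least $n$ queries each, and $i$ and $j$ have more than $2n$ together.

In both cases at least $kn$ steps were needed. Hence $V\ge k/(2\kappa)$, and Theorem 2(a) applies.

*Static adversaries.* Given $P$, choose $i$ maximizing $P_i$. Put $w_i=1/(1+\sqrt{k-1})$ and $w_j=w_i/\sqrt{k-1}$ for $j\ne i$. If $i$ is wrong at $\lambda$ because of $j$, the distances from $P_i$ to $U_i(\lambda)$ and from $P_j$ to $U_j(\lambda)$ sum to at least $\alpha'$. By Pinsker's inequality and Cauchy–Schwarz,
$$D_i(P)\ge\frac{2\alpha'^2}{1/w_i+1/w_j}=\frac{2\alpha'^2}{(1+\sqrt{k-1})^2}.$$
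Theorem 7 completes the proof. ∎
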